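\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Global Stability for Keller--Segel Systems in Critical Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for the Keller--Segel system
\[
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c),\qquad \gamma c_t-\Delta c+c=\rho,\qquad \gamma\in\{0,1\},
\]
in a smooth bounded domain $\Omega\subset\mathbb{R}^d$, $d\geq2$. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$. Jiang proved that for $0<\M<1+\lambda_1$ the equilibrium $(\M,\M)$ is exponentially stable under mean-free perturbations of $(\rho,\nabla c)$ that are small in $L^{d/2}\times L^d$. We give a short proof that does not use the semigroup of the linearized system. It consists of an $L^2$ energy inequality, a short-time estimate for the flux $\rho\nabla c$, and H\"older's inequality, and it covers both values of $\gamma$ and all dimensions together. It also gives convergence at the exact rate of the linearized problem, where the original theorems give every smaller rate.

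\medskip
{\bf Keywords}: Chemotaxis, Keller--Segel model, critical spaces, exponential stability.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be a bounded domain with smooth boundary, and let $\gamma\in\{0,1\}$. The subject of this note is the Keller--Segel system
\begin{equation}\label{KS}
\begin{cases}
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c), & x\in\Omega,\ t>0,\\
\gamma c_t-\Delta c+c=\rho, & x\in\Omega,\ t>0,\\
\partial_\nu\rho=\partial_\nu c=0, & x\in\partial\Omega,\ t>0,\\
\rho(x,0)=\rho_0(x),\quad \gamma c(x,0)=\gamma c_0(x), & x\in\Omega,
\end{cases}
\end{equation}
for a cell density $\rho$ and a chemical concentration $c$.

Solutions of \eqref{KS} can blow up; see the survey \cite{BBTW}. For $\gamma=1$, Winkler \cite{Win} showed that small data lead to global bounded solutions. Cao \cite{Cao} showed that it suffices for $(\rho_0,\nabla c_0)$ to be small in $L^{d/2}\times L^d$. These norms are called critical because they are preserved by the scaling $(\rho,c)\mapsto(\ell^2\rho(\ell x,\ell^2t),c(\ell x,\ell^2t))$, which leaves the equations on $\mathbb{R}^d$ invariant once the damping term $c$ is dropped.

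Every constant $\M>0$ gives an equilibrium $\rho=c=\M$. In response to a question in \cite{BBTW}, Jiang \cite{Jiang} proved its stability in the critical norms for $\M<1+\lambda_1$, where $\lambda_1$ is the first positive eigenvalue of $-\Delta$ with Neumann boundary conditions. Our purpose is to give a simpler proof of this result.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline w$ for the mean of $w$ over $\Omega$. For $0<\M<1+\lambda_1$ put
\[
\mu_0=\lambda_1\Big(1-\frac{\M}{1+\lambda_1}\Big),\qquad
\mu_1=\lambda_1-\frac12\Big(\sqrt{4\lambda_1\M+1}-1\Big).
\]
In both cases the number $\mu=\mu_\gamma$ satisfies
\begin{equation}\label{mu}
0<\mu<\lambda_1,\qquad (\lambda_1-\mu)(1+\lambda_1-\gamma\mu)=\lambda_1\M .
\end{equation}

We begin with the statement for the parabolic--elliptic system.

\begin{theorem}\label{T0}
Let $d\geq2$, $\gamma=0$ and $0<\M<1+\lambda_1$. There are $\kappa,C>0$, depending only on $\Omega$, with the following property. If $\rho_0\in C(\overline\Omega)$ is non-negative, $\overline{\rho_0}=\M$ and $\|\rho_0-\M\|_{d/2}\leq\kappa\mu_0$, then \eqref{KS} has a unique global classical solution. This solution is bounded, and
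\[
\|\rho(t)-\M\|_\infty+\|\nabla c(t)\|_\infty\leq Ce^{-\mu_0t}\|\rho_0-\M\|_{d/2}\qquad\text{for all }t\geq1.
\]
\end{theorem}

The fully parabolic counterpart reads as follows.

\begin{theorem}\label{T1}
Let $d\geq2$, $\gamma=1$ and $0<\M<1+\lambda_1$. There are $\kappa,C>0$, depending only on $\Omega$ and $\M$, with the following property. If $\rho_0\in C(\overline\Omega)$ and $c_0\in W^{1,\sigma}(\Omega)$, $\sigma>d$, are non-negative, $\overline{\rho_0}=\M$ and $\|\rho_0-\M\|_{d/2}+\|\nabla c_0\|_d\leq\kappa\mu_1$, then \eqref{KS} has a unique global classical solution. This solution is bounded, and for all $t\geq1$,
\[
\|\rho(t)-\M\|_\infty+\|\nabla c(t)\|_\infty\leq Ce^{-\mu_1t}\big(\|\rho_0-\M\|_{d/2}+\|\nabla c_0\|_d\big).
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Jiang}. There the decay rate is any $\mu'<\mu_\gamma$, and the smallness threshold depends on $\mu'$. For $\gamma=1$ it is also assumed there that $c_0\in C^1(\overline\Omega)$, $\partial_\nu c_0=0$ and $\overline{c_0}=\M$. Note that for $\gamma=0$ and $0<\mu'<\mu_0$, Theorem \ref{T0} allows the threshold $\kappa\mu'$, which depends only on $\mu'$ and $\Omega$.

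Most of the work in \cite{Jiang} goes into $L^p$--$L^q$ decay estimates for the semigroups of the two linearized systems. They are obtained by iterating over Lebesgue exponents, in part with separate arguments for $d=2$, $d=3$ and $d\geq4$, and each nonlinear problem is then compared with its linearization. Linearization also underlies the abstract stability theory in critical spaces of Matioc, Schmitz and Walker \cite{MSW}. For related results, see \cite{CRS} on perturbations small in $L^\infty$ when $\gamma=0$, and \cite{CKKW,AKK} on the whole space.

We work with the nonlinear system throughout. On a short time interval the contribution of $\M$ is of lower order, so the heat semigroup alone shows that a small critical norm produces a small $L^\infty$ norm a fixed time later. As long as the $L^\infty$ norm is small, an $L^2$ energy decays. Finally, H\"older's inequality bounds the critical norm by a product of powers of the energy and the $L^\infty$ norm. The power of the $L^\infty$ norm is $1-2/d<1$, so these three estimates close. The only results we quote are local existence and two standard bounds for the Neumann heat semigroup.

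The tools have well-known sources. Time-weighted norms of the kind used below go back to Weissler \cite{Wei} and Kato \cite{Kato}. Passing from a critical norm to a stronger one by smoothing is also the first step in \cite{Cao} and \cite{MSW}, where a separate stability theorem is then invoked. Our energy, and the weight in Young's inequality, are those that Jiang used for the linearized system with $\gamma=1$ \cite[Lemma 3.4]{Jiang}. The simplification comes from applying this energy to the nonlinear system for both values of $\gamma$, from reducing the smoothing estimate to one norm of the flux, and from the way the two are combined.

Section 2 records the quoted facts. Section 3 proves the energy inequality and the smoothing estimate, and Section 4 deduces both theorems.

\section{Preliminaries}

We use the standard local theory in the following form.

\begin{lemma}[Local existence]\label{local}
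Let $\sigma>d$, and let $\rho_0\in C(\overline\Omega)$ and $\gamma c_0\in W^{1,\sigma}(\Omega)$ be non-negative. Then \eqref{KS} has a unique maximal classical solution with
\[
\rho,c\in C(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm)),\qquad
c\in L^\infty_{\rm loc}([0,\Tm);W^{1,\sigma}(\Omega)).
\]
It is non-negative, and if $\Tm<\infty$, then $\|\rho(t)\|_\infty$ is unbounded as $t\nearrow\Tm$.
\end{lemma}

For $\gamma=1$, see \cite[Lemma 1.1]{Win}, \cite[Lemma 3.1]{BBTW} and \cite[Lemma 2.2]{Cao}. For $\gamma=0$ one substitutes $c=(I-\Delta)^{-1}\rho$ and uses the usual contraction argument in $C(\overline\Omega\times[0,T])$, in which $T$ depends only on $\|\rho_0\|_\infty$ and $\Omega$; compare \cite{TW}.

Let $e^{t\Delta}$ be the Neumann heat semigroup. For a vector field $F$ we define $e^{t\Delta}\nabla\cdot F$ by duality:
\[
\int_\Omega\varphi\,e^{t\Delta}\nabla\cdot F\,dx=-\int_\Omega F\cdot\nabla e^{t\Delta}\varphi\,dx .
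\]
This agrees with the usual meaning if $F\in C^1(\overline\Omega)$ and $F\cdot\nu=0$ on $\partial\Omega$.

\begin{lemma}\label{heat}
Let $1\leq q\leq p\leq\infty$ and $\alpha=\frac d2(\frac1q-\frac1p)$. There is $C=C(\Omega,p,q)$ such that for all $t>0$,
\begin{align}
\|e^{t\Delta}w\|_p&\leq Ct^{-\alpha}\|w\|_q &&\text{if }\overline w=0,\label{H1}\\
\|\nabla e^{t\Delta}w\|_p&\leq Ct^{-\frac12-\alpha}\|w\|_q,\label{H2}\\
\|e^{t\Delta}\nabla\cdot F\|_p&\leq Ct^{-\frac12-\alpha}\|F\|_q &&\text{if }q>1,\label{H3}\\
\|\nabla e^{t\Delta}w\|_\infty&\leq Ct^{-\frac12}\|\nabla w\|_d &&\text{if }w\in W^{1,d}(\Omega).\label{H4}
\end{align}
\end{lemma}

\begin{proof}
Estimates \eqref{H1} and \eqref{H2} are \cite[Lemma 1.3 (i), (ii)]{Win}. There each power $t^{-\beta}$ appears as $(1+t^{-\beta})e^{-\lambda_1t}$, which is at most $Ct^{-\beta}$. Estimate \eqref{H3} is the dual of \eqref{H2}.

For \eqref{H4}, Green's formula gives $\partial_se^{s\Delta}w=e^{s\Delta}\nabla\cdot(\nabla w)$. Hence, by \eqref{H2} and \eqref{H3},
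\[
\|\partial_s\nabla e^{s\Delta}w\|_\infty\leq Cs^{-1}\|e^{\frac s2\Delta}\nabla\cdot(\nabla w)\|_d\leq Cs^{-3/2}\|\nabla w\|_d .
\]
Integrate over $(t,\infty)$, noting that $\nabla e^{s\Delta}w\to0$ as $s\to\infty$ by \eqref{H2}.
\end{proof}

\section{Decay and Smoothing Properties of the Nonlinear System}

From now on $0<\M<1+\lambda_1$, $\mu=\mu_\gamma$, and $(\rho,c)$ is the solution from Lemma \ref{local} with $\overline{\rho_0}=\M$. Put $u=\rho-\M$. Conservation of mass gives $\overline u(t)=0$. We measure the perturbation by its critical norm, its uniform norm and its energy:
\[
n=\|u\|_{d/2}+\gamma\|\nabla c\|_d,\qquad
N=\|u\|_\infty+\|\nabla c\|_\infty,\qquad
E=\|u\|_2^2+\gamma\M\|\nabla c\|_2^2 .
\]

\subsection{Decay of the energy}

\begin{lemma}\label{energy}
At every $t\in(0,\Tm)$ at which $\sqrt{\lambda_1}\|\nabla c\|_\infty\leq\mu$, we have
\[
E'\leq-2\big(\mu-\sqrt{\lambda_1}\|\nabla c\|_\infty\big)E .
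\]
\end{lemma}

\begin{proof}
Test the first equation of \eqref{KS} with $u$ and the second with $-\M\Delta c$, and add. With $X=\|\nabla u\|_2$ and $Y=\|\nabla c\|_2$ we obtain, for either value of $\gamma$,
\[
\frac12E'+X^2+\M\big(\|\Delta c\|_2^2+Y^2\big)=2\M\int_\Omega\nabla u\cdot\nabla c\,dx+\int_\Omega u\,\nabla u\cdot\nabla c\,dx .
\]
Poincar\'e's inequality gives $\lambda_1\|u\|_2^2\leq X^2$. It also gives $\lambda_1Y^2\leq\|\Delta c\|_2^2$, because $Y^2=-\int_\Omega(c-\overline c)\Delta c\,dx$. Thus the last integral is at most $\lambda_1^{-1/2}\|\nabla c\|_\infty X^2$. By Young's inequality and \eqref{mu},
\[
2\M XY\leq\Big(1-\frac{\mu}{\lambda_1}\Big)X^2+\M(1+\lambda_1-\gamma\mu)Y^2 .
\]
Therefore
\[
\frac12E'\leq-\big(\mu-\sqrt{\lambda_1}\|\nabla c\|_\infty\big)\frac{X^2}{\lambda_1}-\mu\gamma\M Y^2,
\]
and the claim follows from $X^2/\lambda_1\geq\|u\|_2^2$.
\end{proof}

\subsection{Smoothing on a short time interval}

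\begin{lemma}\label{smooth}
There are $\tau\in(0,\frac12]$, $\eps_*\in(0,1]$ and $K\geq1$, depending only on $\Omega$, such that the following holds. If $0\leq t_0<\Tm$, $0<\eps\leq\eps_*$ and $n(t_0)\leq\eps$, then $\Tm>t_0+2\tau$ and
\[
N(t)\leq K\eps\qquad\text{for }t_0+\tau\leq t\leq t_0+2\tau .
\]
\end{lemma}

\begin{proof}
After a translation in time we may assume $t_0=0$. Since $\M<1+\lambda_1$, all constants in this proof depend only on $\Omega$. Put $a=\frac{3d}4>1$, let $F=\rho\nabla c$ be the flux, and define
\[
Z(t)=\eps+\sup_{0<s\leq t}s^{5/6}\|F(s)\|_a,\qquad 0<t<\Tm .
\]
By Lemma \ref{local}, $\|F(s)\|_a$ is continuous for $s>0$ and bounded near $s=0$. So $Z$ is continuous and non-decreasing, and $Z(0+)=\eps$. We bound $u$ and $\nabla c$ in terms of $Z$, and then $Z$ in terms of itself.

\medskip
\textbf{Step 1: the density.} Apply \eqref{H1} and \eqref{H3} to Duhamel's formula
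\[
u(t)=e^{t\Delta}u(0)-\int_0^te^{(t-s)\Delta}\nabla\cdot F(s)\,ds .
\]
Since $\frac d{2a}=\frac23$, this gives
\begin{align}
\|u(t)\|_a&\leq C\eps t^{-1/3}+CZ(t)\int_0^t(t-s)^{-1/2}s^{-5/6}\,ds\leq CZ(t)\,t^{-1/3},\label{ua}\\
\|u(t)\|_{2a}&\leq C\eps t^{-2/3}+CZ(t)\int_0^t(t-s)^{-5/6}s^{-5/6}\,ds\leq CZ(t)\,t^{-2/3}.\label{u2a}
\end{align}

\textbf{Step 2: the signal.} We claim that
\begin{equation}\label{gradc}
\|\nabla c(t)\|_\infty\leq CZ(t)\,t^{-1/2}.
\end{equation}
If $\gamma=1$, then $\nabla c(t)=e^{-t}\nabla e^{t\Delta}c_0+\int_0^te^{-(t-s)}\nabla e^{(t-s)\Delta}u(s)\,ds$. By \eqref{H4}, \eqref{H2} and \eqref{u2a},
\[
\|\nabla c(t)\|_\infty\leq C\eps t^{-1/2}+CZ(t)\int_0^t(t-s)^{-5/6}s^{-2/3}\,ds .
\]
If $\gamma=0$, then $\nabla c(t)=\int_0^\infty e^{-s}\nabla e^{s\Delta}u(t)\,ds$. By \eqref{H2},
\[
\|\nabla c(t)\|_\infty\leq C\|u(t)\|_{2a}\int_0^ts^{-5/6}\,ds+C\|u(t)\|_a\int_t^\infty s^{-7/6}\,ds .
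\]
In view of \eqref{ua} and \eqref{u2a}, both right-hand sides are at most $CZ(t)t^{-1/2}$.

\medskip
\textbf{Step 3: the flux.} We have $\|F\|_a\leq(\M|\Omega|^{1/a}+\|u\|_a)\|\nabla c\|_\infty$. Hence \eqref{ua}, \eqref{gradc} and the monotonicity of $Z$ yield
\[
Z(t)\leq\eps+C_1\big(t^{1/3}+Z(t)\big)Z(t).
\]
Choose $\tau\in(0,\frac12]$ and $\eps_*\in(0,1]$ such that $C_1\big((2\tau)^{1/3}+2\eps_*\big)<\frac12$. For the rest of the proof let $t\leq2\tau$ and $t<\Tm$. The last inequality excludes $Z(t)=2\eps$, so $Z(t)<2\eps$ by continuity.

\medskip
\textbf{Step 4: the uniform bound.} Since $t\leq1$ and $\eps\leq1$, estimates \eqref{u2a} and \eqref{gradc} now give $\|F(s)\|_{2a}\leq C\eps s^{-7/6}$ for $0<s\leq t$. Starting Duhamel's formula at $t/2$, we find
\[
\|u(t)\|_\infty\leq Ct^{-1/3}\|u(t/2)\|_{2a}+C\eps\int_{t/2}^t(t-s)^{-5/6}s^{-7/6}\,ds\leq C\eps t^{-1}.
\]
Thus $\Tm>2\tau$ by Lemma \ref{local}. Together with \eqref{gradc}, this bound gives $N(t)\leq C\eps/\tau$ on $[\tau,2\tau]$.
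\end{proof}

\section{Proof of Theorem \ref{T0} and Theorem \ref{T1}}

In this section, constants depend only on $\Omega$ if $\gamma=0$, and only on $\Omega$ and $\M$ if $\gamma=1$. H\"older's inequality gives $\|w\|_{d/2}\leq C\|w\|_d$ and $\|w\|_d\leq\|w\|_2^{2/d}\|w\|_\infty^{1-2/d}$. Consequently
\begin{equation}\label{holder}
n\leq CE^{1/d}N^{1-2/d},\qquad E\leq CN^2 .
\end{equation}

Take $\tau,\eps_*,K$ from Lemma \ref{smooth}, and let $A\geq Ke^{\lambda_1}$ be a constant to be fixed below. Put $\kappa=A^{-1}\min\{\eps_*/\lambda_1,\lambda_1^{-1/2}\}$, and let $\eps>0$ satisfy $n(0)\leq\eps\leq\kappa\mu$. Since $\mu<\lambda_1$, we have
\begin{equation}\label{small}
A\eps\leq\eps_*,\qquad \sqrt{\lambda_1}\,A\eps\leq\mu .
\end{equation}
We prove by induction on $k\geq2$ that
\begin{equation}\label{ind}
\Tm>k\tau\qquad\text{and}\qquad N(t)\leq A\eps e^{-\mu t}\quad\text{for }\tau\leq t\leq k\tau .
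\end{equation}

Lemma \ref{smooth} with $t_0=0$ gives $\Tm>2\tau$ and $N\leq K\eps$ on $[\tau,2\tau]$. Because $2\tau\mu\leq\lambda_1$, this proves \eqref{ind} for $k=2$. It also shows that $E(\tau)\leq C\eps^2$ with $C$ independent of $A$.

Assume \eqref{ind} for some $k\geq2$. By \eqref{small}, $\sqrt{\lambda_1}\|\nabla c(t)\|_\infty\leq\mu e^{-\mu t}$ on $[\tau,k\tau]$. Lemma \ref{energy} then gives $E'\leq-2(\mu-\mu e^{-\mu t})E$ on this interval. As $\int_0^\infty\mu e^{-\mu t}\,dt=1$, it follows that
\[
E(t)\leq e^{2-2\mu(t-\tau)}E(\tau)\leq C\eps^2e^{-2\mu t}\qquad\text{for }\tau\leq t\leq k\tau .
\]
Insert this and \eqref{ind} into \eqref{holder} at the time $t_0=(k-1)\tau$. We get
\[
n(t_0)\leq C_2A^{1-2/d}\eps e^{-\mu t_0},
\]
where $C_2\geq1$ is independent of $A$, $k$ and $\eps$. We therefore fix $A=(C_2Ke^{\lambda_1})^{d/2}$, which is at least $Ke^{\lambda_1}$. With this choice,
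\[
n(t_0)\leq K^{-1}e^{-\lambda_1}A\eps e^{-\mu t_0}\leq\eps_* .
\]
Lemma \ref{smooth} at time $t_0$ now shows that $\Tm>(k+1)\tau$ and
\[
N(t)\leq e^{-\lambda_1}A\eps e^{-\mu t_0}\leq A\eps e^{-\mu t}\qquad\text{for }k\tau\leq t\leq(k+1)\tau,
\]
because $\mu(t-t_0)\leq2\tau\mu\leq\lambda_1$. This completes the induction.

Hence $\Tm=\infty$. Taking $\eps=n(0)$, or letting $\eps\to0$ if $n(0)=0$, we obtain
\[
N(t)\leq A\,n(0)\,e^{-\mu t}\qquad\text{for all }t\geq\tau,
\]
and in particular for $t\geq1$. This is the estimate asserted in both theorems.

Uniqueness, and boundedness for $t\leq1$, come from Lemma \ref{local}. For $t\geq1$, the bound on $N$ controls $\rho$. It controls $c$ as well, since $\|c-\overline c\|_\infty\leq C\|\nabla c\|_\infty$ and the mean of $c$ solves $\gamma\overline c\,'+\overline c=\M$. Theorems \ref{T0} and \ref{T1} are proved. \qed

\begin{remark}
If $\gamma=0$, or if $\overline{c_0}=\M$ as in \cite{Jiang}, then $\overline c\equiv\M$. In that case $\|c(t)-\M\|_\infty$ also decays like $e^{-\mu t}$.
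\end{remark}

\begin{remark}
The rate $\mu$ is attained by the linearized system $u_t=\Delta u-\M\Delta v$, $\gamma v_t=\Delta v-v+u$. Indeed, let $\varphi$ be a Neumann eigenfunction for $\lambda_1$. By \eqref{mu}, the pair $v=e^{-\mu t}\varphi$, $u=(1+\lambda_1-\gamma\mu)v$ is a solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKK} J. Ahn, J.-M. Kim and J. Kim, Stability and instability for the fully parabolic Keller--Segel system around constant equilibrium, arXiv:2607.10384.

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues, Math. Models Methods Appl. Sci. 25 (2015), 1663--1763.

\bibitem{Cao} X. Cao, Global bounded solutions of the higher-dimensional Keller--Segel system under smallness conditions in optimal spaces, Discrete Contin. Dyn. Syst. 35 (2015), 1891--1904; arXiv:1405.6666.

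\bibitem{CRS} L. Chen, I. Ruau and W. Shen, Chemotaxis models with signal-dependent sensitivity and a logistic-type source, II: Persistence and stabilization, arXiv:2604.02599.

\bibitem{CKKW} S. Cygan, G. Karch, K. Krawczyk and H. Wakui, Stability of constant steady states of a chemotaxis model, arXiv:2101.01467.

\bibitem{Jiang} J. Jiang, Global stability of Keller--Segel systems in critical Lebesgue spaces, arXiv:1811.09007.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\mathbb{R}^m$, with applications to weak solutions, Math. Z. 187 (1984), 471--480.

\bibitem{MSW} B.-V. Matioc, L. S. Schmitz and Ch. Walker, On the principle of linearized stability for quasilinear evolution equations in time-weighted spaces, arXiv:2412.13940.

\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, Comm. Partial Differential Equations 32 (2007), 849--877.

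\bibitem{Wei} F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. 29 (1980), 79--102.

\bibitem{Win} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, J. Differential Equations 248 (2010), 2889--2905.

\end{thebibliography}

\end{document}
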